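# Gauge boson-dyon bound states exist only at countably many charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study perturbations of the Julia-Zee dyon in the Bogomol'nyi limit, using the exact profile functions and all angular momenta. The monopole binds gauge bosons in infinitely many levels, and it has been argued that the dyon has the same levels. We prove instead that the set of electric charges for which the dyon has a bound mode is countably infinite. At every other charge it has no normalizable oscillation at all. The exceptional charges that we construct occur where a $W^+$ level meets a $W^-$ level, and they obey an asymptotic Rydberg formula. We discuss the consequences for duality.

## 1 Introduction

The 't Hooft-Polyakov monopole [1] lowers the Higgs field around it and so attracts the massive gauge bosons. In the Bogomol'nyi limit [2] the attraction has a Coulomb tail, and Bais and Troost [3] found an infinite series of bound modes. These were studied further in refs. [4, 5], and their existence was proved by Boulton, Schroers and Smedley-Williams [6]. They lie inside the continuum of the massless fields and survive because a discrete symmetry decouples them from it. Spherically symmetric modes without this protection become resonances [7].

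Our concern is the dyon [8]. Goodband [9] considered its spherically symmetric modes, dropped a term linear in the time derivative, and solved the equations in the far field. He obtained the monopole levels again, with no dependence on the electric charge, and related this to the duality of Sen [10]. In ref. [6] the monopole levels are likewise repeated in every dyonic sector, by quantizing the phase of the monopole. The exact dyon background has been used for stationary perturbations [11] and for the scattering of long waves [12], but to our knowledge its bound modes have not been determined.

So we ask: for which electric charges does the dyon bind a gauge boson? We show that it does so for a countably infinite set of charges and for no others. In particular, each bound mode of the monopole is destroyed by any sufficiently small charge.

The exceptional modes arise by the mechanism of Friedrich and Wintgen [13], in which the radiation from two interfering Rydberg levels cancels. Yu and Lu [14] proved that such states exist in weakly coupled Schrödinger systems. It is also known that a generic change of potential removes embedded eigenvalues [15]. Neither result applies here, since the coupling between channels is not small and the charge is the only parameter.

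## 2 Yang-Mills-Higgs model

We take the $SU(2)$ theory with a triplet Higgs field $\phi$ and no self-coupling, and absorb the gauge coupling $q$ into the fields. Put $W_4=\phi$, with no dependence on $x^4$. The field equations are then $D^MG_{MN}=0$ for $M,N=0,\dots,4$, where $D_M=\partial_M+W_M\times$. The Prasad-Sommerfield monopole is

$$
\bar\phi^a=\hat r^aH,\qquad \bar W^a_i=-\epsilon_{iab}\hat r^b\,\frac{1-K}{r},\qquad H=\coth r-\frac1r,\qquad K=\frac r{\sinh r},
$$

and it satisfies $\frac12\epsilon_{ijk}G_{jk}+D_i\bar\phi=0$. The dyon is

$$
W_i=\bar W_i,\qquad W_0=e\bar\phi,\qquad \phi=\sqrt{1+e^2}\,\bar\phi .
$$

Here $e=qQ/4\pi$ is the ratio of the electric charge $Q$ to the magnetic charge. In these units the gauge boson mass is $m_W=\sqrt{1+e^2}$. As in ref. [9] we write $C=e/\sqrt{1+e^2}$.

By a *bound state* we mean a smooth solution $\delta W_M({\bf x})\,{\rm e}^{i\omega t}$ of the linearized equations, with $\omega>0$, which is not pure gauge and for which $\delta G_{MN}$ is square integrable in some gauge.

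We first reduce the problem to a scalar equation. The reduction combines the factorization used for the monopole in refs. [3, 5] with the boost used for stationary perturbations in ref. [11]. Boosting in the $(0,4)$ plane gives, on perturbations of frequency $\omega$,

$$
D_{0'}=\sqrt{1+e^2}\,D_0-eD_4=i\sqrt E,\qquad D_{4'}=\sqrt{1+e^2}\,D_4-eD_0=-i(p+H\hat Q),
$$

where $\hat Q=i\hat r\times$ is the charge operator and

$$
E=(1+e^2)\,\omega^2,\qquad p=e\omega . \tag{1}
$$

Equation (1) maps the pairs $(e,\omega)$ one to one onto the region $E>p^2$.

Since $D_{0'}$ is a non-zero constant, there is a unique gauge with $\delta W_{0'}=0$. Let $a_m$, $m=1,2,3,4'$, be the remaining components. The background has $G_{0'm}=0$, so $\delta G_{0'm}=i\sqrt E\,a_m$ is gauge invariant, and $a\in L^2$ for a bound state. The linearized Bogomol'nyi operator and its adjoint are

$$
(Ba)_i=\epsilon_{ijk}D_ja_k+D_ia_{4'}-D_{4'}a_i,
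$$

$$
(B^\dagger\psi)_i=\epsilon_{ijk}D_j\psi_k+D_{4'}\psi_i,\qquad (B^\dagger\psi)_{4'}=-D_i\psi_i .
$$

By the Bianchi identity the linearized field equations are $B^\dagger Ba=Ea$ and $D_ma_m=0$. The commutator terms in $BB^\dagger$ and in $D_m(B^\dagger\psi)_m$ cancel by the Bogomol'nyi equation. Hence $D_m(B^\dagger\psi)_m=0$, and $BB^\dagger$ acts on each $\psi_i$ separately as

$$
{\cal H}(p)=-D_iD_i+(p+H\hat Q)^2 . \tag{2}
$$

The maps $\psi=Ba$ and $a=B^\dagger\psi/E$ are therefore mutually inverse on solutions. Integration by parts with a cutoff shows that $Ba\in L^2$. Conversely, an $L^2$ eigenfunction of ${\cal H}$ has two derivatives in $L^2$. So *the bound states correspond exactly to triples of $L^2$ eigenfunctions of the self-adjoint operator ${\cal H}(p)$ with eigenvalue $E>p^2$*.

## 3 Perturbations about the dyon

The operator ${\cal H}$ commutes with the sum of orbital angular momentum and isospin, whose quantum number we call $j$. Adding the spin carried by $\psi_i$ gives total angular momenta $j-1$, $j$ and $j+1$. Thus the spherically symmetric modes of ref. [9] belong to $j=1$.

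For $j=0$ the only radial equation is $-u''+2u/\sinh^2r=(E-p^2)u$, which has no $L^2$ solution. For $j\ge1$ put $\lambda=j(j+1)$ and expand

$$
r\psi=u_0\,\hat r\,Y_{jm}+\sum_\pm u_\pm\,\frac{(1\pm\hat Q)\nabla Y_{jm}}{\sqrt{2\lambda}},
$$

where $\nabla$ is the gradient on the unit sphere. The channel $u_\sigma$ has $\hat Q=\sigma$. If $\psi=\alpha\hat r+v$ with $v$ tangential, the angular part of $|D_i\psi|^2$ is

$$
r^{-2}\left(|\nabla\alpha-Kv|^2+|\nabla v+K\alpha{\bf 1}|^2\right).
$$

Integrating over angles gives the real system

$$
-u_0''+V_0u_0-g(u_++u_-)=Eu_0,\qquad -u_\pm''+V_\pm u_\pm-gu_0=Eu_\pm, \tag{3}
$$

$$
V_0=\frac{\lambda+2K^2}{r^2}+p^2,\qquad V_\pm=\frac{\lambda-1+K^2}{r^2}+(p\pm H)^2,\qquad g=\frac{\sqrt{2\lambda}}{r\sinh r}.
$$

The angular part is non-negative, so

$$
\langle u,{\cal H}u\rangle\ge\sum_\sigma\int_0^\infty\left(u_\sigma'^2+(p+\sigma H)^2u_\sigma^2\right)dr. \tag{4}
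$$

The system is invariant under the *reflection* $u_+\leftrightarrow u_-$, $p\to-p$. At $p=0$ the odd sector, $u_0=0$ and $u_+=-u_-$, decouples and contains the known monopole levels. For $p\neq0$ all three channels are coupled.

At large $r$ we have $g=O({\rm e}^{-r}/r)$ and

$$
V_0=p^2+\frac\lambda{r^2}+O({\rm e}^{-2r}),\qquad V_\pm=(1\pm p)^2-\frac{2(1\pm p)}r+\frac\lambda{r^2}+O({\rm e}^{-2r}). \tag{5}
$$

The thresholds are $E_\sigma=(p+\sigma)^2$. A channel is *closed* if $E<E_\sigma$ and *open* otherwise. We put $\kappa_\sigma=\sqrt{\max(E_\sigma-E,0)}$. The neutral channel is open for every bound state. In a closed charged channel we define the effective quantum number $\nu_\pm=(1\pm p)/\kappa_\pm$.

**Theorem.** *Fix $j\ge1$.*

*(i) The dyon has a bound state in the sector $j$ for only countably many pairs $(e,\omega)$. Those with $e=0$ are isolated points of this set.*

*(ii) There are constants $M$ and $n_0$ such that, for every pair of integers $n_0\le n_+<n_-$, there is a bound state in the sector $j$ with $e\ne0$ and*

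$$
|C|=\frac{|\gamma_+-\gamma_-|}2,\qquad \frac\omega{m_W}=\frac{2(1-C^2)}{\gamma_++\gamma_-},\qquad \gamma_\pm=\left(1-\frac1{\nu_\pm^2}\right)^{-1/2}, \tag{6}
$$

*where $|\nu_\pm-n_\pm|\le M$. Different pairs give different values of $(|e|,\omega)$.*

The charges in (ii) are non-zero and tend to zero as $n_+\to\infty$. Taking the union over $j$, the set of charges for which the dyon has any bound state is countably infinite.

We prove (i) in section 4 and (ii) in section 5. From now on $j$ is fixed, and we also allow the unphysical values $E\le p^2$.

### Solutions at large $r$

We identify a solution of (3) with its Cauchy data at $r=1$. Near the origin the potential is a bounded matrix plus $r^{-2}$ times a constant matrix with eigenvalues $l(l+1)$, $l=j-1,j,j+1$. The solutions that vanish at the origin therefore form a three-dimensional space ${\cal R}$, analytic in $(E,p)$. The Wronskian $\sum_\sigma(u_\sigma v_\sigma'-u_\sigma'v_\sigma)$ is constant and vanishes on ${\cal R}$. The eigenfunctions of ${\cal H}$ are the square integrable elements of ${\cal R}$.

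At infinity we need a separate decay rate in each channel. Call the weights $(\theta_+,\theta_0,\theta_-)$ *admissible* if $|\theta_\pm-\theta_0|\le1$ and $|\theta_\sigma|\ne\kappa_\sigma$. Their *type* is $d=d_+d_0d_-$, where $d_\sigma=0,1,2$ according as $\theta_\sigma>\kappa_\sigma$, $|\theta_\sigma|<\kappa_\sigma$ or $\theta_\sigma<-\kappa_\sigma$.

**Lemma 1.** *For admissible weights, the solutions with all ${\rm e}^{\theta_\sigma r}(u_\sigma,u'_\sigma)$ bounded at infinity form a space $S_d$ of dimension $d_++d_0+d_-$. It has local bases that are analytic in $(E,p)$, with locally uniform bounds. It depends on the weights only through $d$, and $S_d\subset S_{d'}$ if $d\le d'$ in each entry.*

*Proof.* The weighted variables satisfy $y'=(A+A_1(r))y$. The constant matrix $A$ has eigenvalues with real parts $\theta_\sigma\pm\kappa_\sigma\neq0$, and $A_1=O(1/r)$ because $|\theta_\pm-\theta_0|\le1$. Let $\Pi$ be the spectral projection of $A$ for the left half plane, which has rank $\sum d_\sigma$. As usual [16], the bounded solutions on $[R,\infty)$ are the solutions of

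$$
y(r)={\rm e}^{A(r-R)}\Pi\xi+\int_R^r{\rm e}^{A(r-r')}\Pi A_1y\,dr'-\int_r^\infty{\rm e}^{A(r-r')}(1-\Pi)A_1y\,dr' .
$$

For large $R$ this is a contraction in the supremum norm, uniformly for $(E,p)$ in a small complex neighbourhood. This gives the dimension, the analyticity and the bounds.

The entrywise maximum of two admissible triples is admissible, and its space lies in both of theirs. Comparing dimensions gives the last two claims. ∎

A small constant can be added to all three weights without changing the type, so the weighted functions in fact decay exponentially. We use the following spaces in the regions shown:

$$
\begin{array}{lll}
S_{001}: & p<1,\quad E<(1-p)^2, & \theta=(c+2,\,c+1,\,c),\\
S_{101}: & |p|<1,\quad p^2-1<E<(1-|p|)^2, & \theta=(0,\,1,\,0),\\
S_{102}: & 0<p<1,\quad 0<E<(1+p)^2, & \theta=(0,\,p,\,p-1).
\end{array}
$$

In the first line $c>0$ is just below $\kappa_-$. The type is as stated because $\kappa_0^2<\kappa_-^2+1$ and $\kappa_+^2<\kappa_-^2+4$ when $p<1$. The space $S_{100}$ is the reflection of $S_{001}$.

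Let $X_d$ be the set of points in the corresponding region at which ${\cal R}\cap S_d\ne0$. It is defined locally by the vanishing of minors, so it is a real analytic subset of that region. The points of $X_{001}$, $X_{100}$ and $X_{101}$ are eigenvalues of ${\cal H}(p)$.

**Lemma 2.** *A bound state lies in $X_{101}$ if both charged channels are closed. Otherwise it lies in $X_{001}$ or $X_{100}$.*

*Proof.* Consider the single equation $-u''+(V_\sigma-E)u=f$, with $u\in L^2$ and $f=O({\rm e}^{-\alpha r})$, $\alpha>0$.

In an open channel the homogeneous solutions grow at most polynomially, and none is square integrable. This includes $E=E_\pm$, since $E>p^2$ then forces $1\pm p>0$ and the solutions oscillate with amplitude $r^{1/4}$. By variation of constants, $u$ and $u'$ decay at every rate below $\alpha$. In a closed channel they decay at every rate below $\min(\alpha,\kappa_\sigma)$.

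An eigenfunction is bounded. Let $\alpha_\sigma\in[0,\infty]$ be the supremum of the decay rates of its component $u_\sigma$. Then

$$
\alpha_0\ge1+\min(\alpha_+,\alpha_-),\qquad \alpha_\pm\ge\begin{cases}1+\alpha_0&\text{(open)},\\ \min(\kappa_\pm,1+\alpha_0)&\text{(closed)}.\end{cases}
$$

If both charged channels are closed, then $|p|<\frac12$, $\alpha_\pm>0$ and $\alpha_0>1$, so $u\in S_{101}$. If only $u_-$ is closed, then $p<\frac12$, $\alpha_-\ge\kappa_-$, $\alpha_0\ge\kappa_-+1$ and $\alpha_+\ge\kappa_-+2$, so $u\in S_{001}$. The case of $u_+$ is its reflection. If neither is closed, all the rates are infinite and $u\in S_{000}=0$. ∎

### Coulomb phases

Work near a point at which $E=E_\sigma$, with $\sigma=\pm$ and $1+\sigma p>0$. Fix a small $\delta>0$, and take a space $S_d$ with $\theta_\sigma=-\delta$ and $\theta_0=1-\delta$, so that $d_\sigma=2$. By (5), $u_\sigma$ satisfies the Coulomb equation

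$$
-w''+\left(\frac\lambda{r^2}-\frac{2(1+\sigma p)}r+E_\sigma-E\right)w=0 \tag{7}
$$

up to a source that is $O({\rm e}^{-r})$. In a small complex neighbourhood of the point, the propagator of (7) is $O({\rm e}^{\delta|r-r'|})$. Variation of constants from infinity then gives a unique solution $w$ of (7) such that $u_\sigma-w$ and its derivative are $O({\rm e}^{-r})$. Define

$$
z_\sigma(u)=(w(1),w'(1)).
$$

This linear map is analytic in $(E,p)$, also across the threshold. If $z_\sigma(u)=0$, we may raise $\theta_\sigma$ to $+\delta$, so $u$ lies in the space with $d_\sigma$ replaced by $0$.

Below the threshold, $u_\sigma\in L^2$ if and only if $w$ is a multiple of the decaying Whittaker function. Write this condition as

$$
z_\sigma(u)\in{\mathbb R}\,(\cos\Theta,\sin\Theta),\qquad \Theta=\Theta(\nu_\sigma,1+\sigma p), \tag{8}
$$

where $\Theta$ is the Prüfer angle of that function at $r=1$, continued inwards from infinity. It is continuous, and up to a bounded term it is $\pi$ times the number of zeros in $(1,\infty)$.

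By Sturm comparison this number is non-decreasing in $\nu_\sigma$ at fixed $p$. When $\nu_\sigma=n>j$ is an integer, $w$ is a hydrogen wave function with $n-j-1$ positive zeros, of which a bounded number lie in $(0,1]$. Hence, uniformly near the point,

$$
\Theta=\pi\nu_\sigma+O(1). \tag{9}
$$

## 4 Absence of bound states at general charge

We show that $X_{001}$, $X_{100}$ and $X_{101}$ are discrete. With Lemma 2 this proves (i). The idea is that a curve of bound states could be continued through the unphysical region to $p=1$, where the equations can be solved asymptotically.

### A moment condition

Suppose $E<p^2$. Let $\chi>0$ be the solution of $-\chi''+(V_0-E)\chi=0$ that vanishes at the origin, normalized by ${\rm e}^{-\kappa_0r}\chi\to1$. At the origin $\chi=O(r^2)$. Let $u\in{\cal R}\cap S_d$ with $d_0=0$, multiply the first equation of (3) by $\chi$, and integrate. Both boundary terms vanish, so

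$$
\int_0^\infty\chi\,g\,(u_++u_-)\,dr=0. \tag{10}
$$

**Lemma 3.** *$X_{102}$ is nowhere dense.*

*Proof.* Its region is connected, so by analyticity it suffices to find one point outside $X_{102}$. Take $p=\frac12$. The potentials in (4) are non-negative with positive limits, so ${\cal H}$ has a positive lower bound. Choose $0<E<\frac14$ below that bound, and let $u\in{\cal R}\cap S_{102}$.

The components $u_+$ and $u_0$ decay. The component $u_-$ is a decaying function plus a multiple of a positive growing one, and we choose the sign of $u$ so that this multiple is non-negative. Then $v=\max(-u,0)$, taken componentwise, lies in $H^1_0$.

Testing (3) against $v$ and using $g>0$ gives $\langle v,({\cal H}-E)v\rangle\le0$. Hence $v=0$ and $u\ge0$. Now (10) gives $u_\pm=0$, and (3) gives $u_0=0$. ∎

### The limit $p\to1$

**Lemma 4.** *Neither $X_{001}$ nor $X_{101}$ contains points with $p$ arbitrarily close to $1$.*

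*Proof.* Suppose there is a sequence of eigenfunctions with $\epsilon=1-p\to0$, $0\le E<\epsilon^2$ and $d_0=0$. We suppress the index and pass to subsequences freely. Let $\kappa_-/\epsilon\to\kappa\in[0,1]$, and choose $\beta\in\{\frac13,\frac23\}$ with $\beta\neq\kappa$.

Put $v={\rm e}^{-\beta\epsilon r}u$, normalized by $\|v\|^2=1/\epsilon$. Integration by parts gives $\langle v,{\cal H}v\rangle=(E+\beta^2\epsilon^2)\|v\|^2\le2\epsilon$. By (4),

$$
\|v_-'\|^2\le2\epsilon,\qquad \|v_0\|^2+\|v_+\|^2=O(\epsilon). \tag{11}
$$

So $f(\rho)=v_-(\rho/\epsilon)$ satisfies $\|f\|\to1$, $\|f'\|^2\le2$ and $|f|\le\sqrt{2\rho}$. It converges locally uniformly to some $f_\infty\in H^1_0$. By (3) and (5),

$$
\left[\kappa^2-(\partial_\rho+\beta)^2\right]f=\left(\frac2\rho-\frac\lambda{\rho^2}\right)f+o(1) \tag{12}
$$

in $L^2(\rho_0,\infty)$ for every $\rho_0>0$.

We claim that $f_\infty\ne0$. Otherwise the right side of (12) tends to zero in $L^2(1,\infty)$. Also $f$ is bounded in $H^2(1,2)$, and so tends to zero in $H^1(1,2)$. Let $\eta$ be a smooth cutoff equal to $0$ for $\rho\le1$ and to $1$ for $\rho\ge2$. Then $[\kappa^2-(\partial_\rho+\beta)^2](\eta f)\to0$ in $L^2({\mathbb R})$. The symbol $\kappa^2-(i\xi+\beta)^2$ is bounded away from zero for real $\xi$, because $\beta\ne0,\kappa$. Hence $\eta f\to0$ in $L^2$, which contradicts $\|f\|\to1$.

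Thus $w={\rm e}^{\beta\rho}f_\infty$ is a non-zero solution of

$$
-w''+\left(\frac\lambda{\rho^2}-\frac2\rho+\kappa^2\right)w=0, \tag{13}
$$

with $w=O(\rho^{j+1})$ at the origin and $w,w'=O({\rm e}^{\beta\rho})$ at infinity.

Next we pass to the limit in (10). Put $m(r)={\rm e}^{-\kappa_0r}\chi(r)/(1-{\rm e}^{-2r})$. The function $V_0-p^2$ is independent of $p$ and integrable at infinity. So, uniformly for $\kappa_0\in[\frac12,1]$, the function $m$ is bounded, is $O(r)$ at the origin, and tends to $1$ at infinity. Equation (10) reads

$$
\int_0^\infty m(r)\,{\rm e}^{-(1-\kappa_0)r}(u_++u_-)\,\frac{dr}r=0,\qquad \epsilon\le1-\kappa_0=\epsilon+O(\epsilon^2).
$$

The $u_+$ term is at most $\|m/r\|\,\|v_+\|$, which tends to zero by (11). In the variable $\rho$, the integrand of the $u_-$ term is dominated by a constant times ${\rm e}^{-\rho/3}\rho^{-1/2}$. Therefore

$$
\int_0^\infty{\rm e}^{-\rho}\,w(\rho)\,\frac{d\rho}\rho=0. \tag{14}
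$$

Finally let $F(x)=\int_0^\infty{\rm e}^{-x\rho}\rho^jw\,d\rho$. The Laplace transform of (13) is

$$
(x^2-\kappa^2)F'=2\left(1-(j+1)x\right)F .
$$

This first order equation is non-singular for $x>1$, and $F$ is not identically zero. So $F$ has a fixed sign there, and

$$
j!\int_0^\infty{\rm e}^{-\rho}\,w\,\frac{d\rho}\rho=\int_1^\infty(x-1)^jF(x)\,dx\neq0,
$$

contradicting (14). ∎

### Curves of bound states

We use the following consequence of Weierstrass preparation and Puiseux's theorem [17]. Near any of its points, a nowhere dense real analytic subset of the plane consists of that point and finitely many branches. Each branch is an injective analytic arc $s\mapsto(E(s),p(s))$ passing through the point at $s=0$, and distinct branches meet only there.

Along a branch of $X_d$ we can choose a nowhere vanishing analytic family $u(s)\in{\cal R}\cap S_d$. To do so, solve the linear equations by Cramer's rule and divide by a power of $s$.

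Let $X$ be $X_{001}$ or $X_{101}$. A self-adjoint operator on a separable space has only countably many eigenvalues. So $X$ contains no segment of constant $p$, and is nowhere dense.

*Every branch of $X$ is locally a graph over an open interval of $p$.* Indeed $p(s)$ is not constant. If it had an extremum at $s=0$, there would be arbitrarily small $s_1<0<s_2$ with $p(s_1)=p(s_2)$ and $E(s_1)\ne E(s_2)$. The eigenfunctions $u(s_1)$ and $u(s_2)$ would be orthogonal. But by Lemma 1 both tend in $L^2$ to $u(0)\neq0$.

Now suppose that $X$ has a non-isolated point $(E_1,p_1)$. For $X_{101}$ we may assume $p_1\ge0$, by reflection. Take a continuous graph $E(p)$, $p_1\le p<p_*$, in $X$ that admits no extension to the right. It satisfies $0\le E(p)<(1-p)^2$, and $p_*<1$ by Lemma 4.

The limit points of $E(p)$ as $p\to p_*$ form an interval. Those below $(1-p_*)^2$ are eigenvalues of ${\cal H}(p_*)$, so the interval is a single point $E_*$. If $E_*<(1-p_*)^2$, then $(E_*,p_*)$ is a non-isolated point of $X$, and a branch through it extends the graph. Hence $E_*=(1-p_*)^2$, and the graph ends on the threshold.

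Along the graph $\nu_-\to\infty$ continuously. By (8) and (9) we reach a contradiction if the eigenfunctions have $z_-\ne0$ and the line ${\mathbb R}z_-$ converges.

To prove this we use $S_{002}$ and $S_{102}$ near $(E_*,p_*)$. On either space, evaluating at infinity shows that the Wronskian is $z_-(u)\wedge z_-(v)$. Since it vanishes on ${\cal R}$,

$$
\dim z_-({\cal R}\cap S_d)\le1,\qquad d=002,\ 102. \tag{15}
$$

*The case $X=X_{001}$.* At the endpoint $\kappa_0<1$ and $\kappa_+<2$, so the weights $(2-\delta,1-\delta,-\delta)$ define $S_{002}$ nearby. This space contains the eigenfunctions. The map $z_-$ is injective on it, because its kernel lies in $S_{000}=0$.

By (15), ${\cal R}\cap S_{002}$ has dimension at most one at the endpoint. Every limit of the lines spanned by the eigenfunctions lies in it, so these lines converge. By injectivity the lines ${\mathbb R}z_-$ converge too, which is the required contradiction. Thus $X_{001}$ is discrete, and by reflection so is $X_{100}$.

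*The case $X=X_{101}$.* Here $0<p_*<1$, and the weights $(0,1-\delta,-\delta)$ define $S_{102}\supset S_{101}$ near the endpoint. By Lemma 3, the final part of the graph lies on one half of a branch of $X_{102}$ through the endpoint. Choose an analytic family $u(s)$ along this branch.

The kernel of $z_-$ lies in $S_{100}$, and we have just shown that $X_{100}$ is discrete. So for small $s\neq0$ the map $z_-$ is injective on ${\cal R}\cap S_{102}$. By (15) this intersection is a line, and $u(s)$ is therefore the eigenfunction.

The vector $z_-(u(s))$ is analytic at $s=0$ and not identically zero, so the line it spans converges as $s\to0$. This is again a contradiction. Thus $X_{101}$ is discrete, and part (i) is proved. ∎

## 5 Bound states at exceptional charges

We now work near $(E,p)=(1,0)$, where the two charged thresholds meet. The weights $(-\delta,1-\delta,-\delta)$ define the four-dimensional space $S_{202}$, whose elements carry no neutral radiation. Both $z_+$ and $z_-$ are defined on it. The pair $(z_+,z_-)$ is injective, since its kernel lies in $S_{000}$.

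Because $3+4>6$, Cramer's rule gives an analytic family $u(E,p)\in{\cal R}\cap S_{202}$ that is not identically zero. By taking its even or its odd part under the reflection, we may assume that

$$
z_-(u(E,p))=\pm z_+(u(E,-p)).
$$

Then $z_+(u)$ is not identically zero.

Convergent power series form a unique factorization domain. Divide the two components of $z_+(u(E,p))$ by their greatest common divisor, and call the result $\zeta(E,p)$. Coprime series in two variables have at most an isolated common zero, so $\zeta\ne0$ in a punctured neighbourhood of $(1,0)$.

At every point of this neighbourhood there is a *non-zero* $\tilde u\in{\cal R}\cap S_{202}$ with

$$
z_+(\tilde u)\in{\mathbb R}\,\zeta(E,p),\qquad z_-(\tilde u)\in{\mathbb R}\,\zeta(E,-p). \tag{16}
$$

Where $u\ne0$ we take $\tilde u=u$. Such points are dense, and elsewhere we take a limit of $u/|u|$.

For small $b>0$, let ${\cal T}$ be the curved triangle $1-b<E<(1-|p|)^2$ with vertex at $(1,0)$. It is simply connected, so we can write $\zeta=|\zeta|(\cos\vartheta,\sin\vartheta)$ with $\vartheta$ continuous on ${\cal T}$.

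The angle $\vartheta$ is bounded. To see this, remove from ${\cal T}$ the zeros of a component of $\zeta$ that is not identically zero. What remains is dense in ${\cal T}$. It is a relatively compact semianalytic set, so it has finitely many connected components [18]. On each of these $\vartheta$ varies by at most $\pi$.

Define the continuous function

$$
N(E,p)=\frac1\pi\left[\Theta(\nu_+,1+p)-\vartheta(E,p)\right]
$$

on ${\cal T}$. The reflection exchanges $\nu_+$ and $\nu_-$. By (8) and (16), $\tilde u$ is therefore square integrable whenever $N(E,p)$ and $N(E,-p)$ are both integers. By (9) there is a constant $M$ with

$$
|N(E,\pm p)-\nu_\pm|\le M\quad\text{on }{\cal T}.
$$

The definition of $\nu_\pm$ is equivalent to $1\pm p=\gamma_\pm\sqrt E$, that is,

$$
\sqrt E=\frac2{\gamma_++\gamma_-},\qquad \frac p{\sqrt E}=\frac{\gamma_+-\gamma_-}2 . \tag{17}
$$

So we may use $(\nu_+,\nu_-)$ as co-ordinates, and ${\cal T}$ contains all points with both co-ordinates large. For integers $n_\pm\ge n_0$, with $n_0$ large enough, the continuous map

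$$
\nu_\pm\mapsto n_\pm+\nu_\pm-N(E,\pm p)
$$

sends the square $|\nu_\pm-n_\pm|\le M$ into itself. By Brouwer's theorem it has a fixed point. There $N(E,\pm p)=n_\pm$ and $E>p^2$, so we have a bound state.

If $p$ were zero we would have $n_+=n_-$. Thus $n_+<n_-$ gives $e\ne0$. The values of $E$ and $|p|$ determine the unordered pair $\{n_+,n_-\}$, so different pairs give different $(|e|,\omega)$. Finally, (1) gives $C=p/\sqrt E$ and $\omega/m_W=(1-C^2)\sqrt E$, and (17) becomes (6). This proves part (ii). ∎

## 6 Discussion

We have found that the dyon binds a gauge boson only at a countably infinite set of electric charges. Expanding (6), the charges constructed in section 5 are

$$
|e|=\frac14\left(\frac1{n_+^2}-\frac1{n_-^2}\right)+O(n_+^{-3}).
$$

The charge shifts the $W^+$ and $W^-$ Rydberg series in opposite directions, and a bound state appears where a level of one meets a level of the other. The monopole fits the same pattern, since at $e=0$ the two series coincide. We have not computed $M$ or $n_0$, and we do not claim that part (ii) lists every exceptional charge.

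The difference from ref. [9] comes from the term linear in the time derivative, which is $2pH\hat Q$ in (2). On spherically symmetric modes it vanishes within each of the two parity blocks used there, but it maps one block into the other. It therefore couples the bound modes of the monopole to the massless continuum. It also supplies the electrostatic splitting that Goodband expected on physical grounds but did not find.

In ref. [9] the equality of the monopole and dyon levels was associated with the transformation $\tau\to\tau+1$ of Sen's duality. The failure of this equality does not conflict with duality. By the Witten effect [19] the electric charge is $Q=q(n+\theta_{\rm vac}/2\pi)$. The transformation shifts $\theta_{\rm vac}$ and relabels $n$ while leaving $Q$ fixed, so it places no constraint on how the spectrum depends on $e$.

Our results concern the linearized classical equations, which give the leading approximation as $q\to0$ at fixed $e$. If instead $n$ is fixed, then $e\to0$ with $q$, and one recovers the repetition of the monopole levels found at leading order in ref. [6]. The theorem shows that these levels do not persist as bound modes once the electric field of the dyon is kept. For a given $\theta_{\rm vac}$ and all but countably many couplings $q$, no dyon with an allowed non-zero charge has a bound mode.
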